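\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\begin{document}
\title{Central sequences and the isomorphism problem for commuting-square subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newcommand{\commsq}[4]{\begin{array}{ccc}#3&\subset&#4\\
\cup& &\cup\\
#1&\subset&#2\end{array}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hs}[1]{\|#1\|_{HS}}
\newcommand{\dist}{{\rm dist}_2}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{abstract}
Let $M_0 \subset M_1$ be a subfactor of arbitrary depth generated by a
commuting square, and suppose that the central sequence algebras of $M_0$
and $M_1$ meet at a positive angle. We show that the subfactor remembers
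the square: any two squares generating it are Morita equivalent, and there
are only countably many of them. When the cores of the squares are
factors, Morita equivalence is a complete isomorphism invariant. We will
also compute the algebra $M_0^{\omega} \cap M_1'$.
\end{abstract}

\section{Introduction}

A commuting square of finite-dimensional algebras
$$\cA=\commsq{A_{00}}{A_{10}}{A_{01}}{A_{11}}$$
gives two hyperfinite subfactors (see \cite{GHJ}, \cite{JS}). Repeating
the basic construction to the right produces $M_0 \subset M_1$, the
subfactor \emph{generated} by $\cA$. Repeating it upward produces the
\emph{transposed} subfactor $P_0 \subset P_1$. In finite depth it is known
how much of the square can be read off from $M_0 \subset M_1$. By Sato's
work \cite{Sa}, the bimodule category of $P_0 \subset P_1$ is determined up
to Morita equivalence. Kawahigashi \cite{Ka} described all the squares
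generating a given finite-depth subfactor; there are countably many.

In infinite depth the standard invariant no longer determines the subfactor
\cite{BNP}, and central sequences supply further invariants \cite{BiC}.
Burstein \cite{Bu} proved that $M_0^{\omega} \cap M_1'$ has infinite index
in $(M_1)_{\omega}$ for infinite-depth commuting-square subfactors, and
remarked on the difficulty of describing this algebra. Recently Bisch and
Nicoara \cite{BN} used the angles between $(M_0)_{\omega}$ and
$(M_1)_{\omega}$ to distinguish a continuum of hyperfinite subfactors with
principal graph $A_\infty$ and the same index. Their towers use a different
square at each step. They point out that to distinguish the subfactors
generated by a family of single squares, one has to recover the parameter
from the subfactor.

We will recover the whole square, up to Morita equivalence, under one
hypothesis. Call $N_0=A_{01}' \cap M_0$ the \emph{core} of $\cA$. By
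Ocneanu compactness it is generated by the higher relative commutants
$P_0' \cap P_i$. We say that $\cA$ has \emph{spectral gap} if there is a
constant $C$ with
\begin{equation}\label{gap}
\dist(x,N_0) \le C \max\{\|[a,x]\|_2 : a \in A_{01},\ \|a\| \le 1\}
\qquad (x \in M_0).
\end{equation}
Section 2 gives examples, which include every square whose standard
invariant has property (T). In section 3 we will show that spectral gap
holds exactly when the smallest angle of \cite{BN} is positive, and we will
compute $M_0^{\omega} \cap M_1'$ in that case (Theorem 1).

The main result is in section 4. If a square with spectral gap and any
other square generate isomorphic subfactors, then the two squares are
Morita equivalent (Theorem 2). Nothing is assumed about the transposed
subfactors. The converse holds whenever the two cores are factors, for
instance when the transposed subfactors are strongly amenable \cite{Po} or
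have principal graph $A_\infty$. It follows from Theorem 2 that only
countably many squares generate a given subfactor with positive angle
(Corollary 1). Without spectral gap this fails already at index 4.

Rigidity results from spectral gap are known for profinite actions of
groups (\cite{AE}, \cite{Io}), and Lemma 3 adapts an argument from that
setting. The new step is Lemma 6. An isomorphism of subfactors gives
approximate connections between the two squares, but these become accurate
only as their dimension grows. We use the gap, together with the
periodicity of the second tower, to extract from them an exact connection
of finite dimension.

We do not know whether a square generating an $A_\infty$ subfactor of index
above 4 can have spectral gap. For families of such squares, our results
reduce the question raised in \cite{BN} to a spectral gap problem and do
not settle it.

We fix a free ultrafilter $\omega$ on $\mathbb{N}$. All squares are
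connected, symmetric and Markov, with $A_{00} \ne A_{10}$.

\section{Squares with spectral gap}

Nothing in this section is used in the proofs of sections 3 and 4.

\subsection{Diagonal subfactors of product type}

Let $g_1=1,g_2,\dots,g_d$ be unitaries in $M_k(\mathbb{C})$, and let $G$ be
the closed subgroup of $PU(k)$ which they generate. The biunitary
$u=\sum e_{ii} \otimes g_i$ defines a square with $A_{00}=\mathbb{C}$,
$A_{10}=1 \otimes M_k$ and $A_{01}=u(M_d \otimes 1)u^*$. The group $G$ acts
on $M_0=M_k \otimes M_k \otimes \cdots$ by
$\alpha_g={\rm Ad}(g \otimes \bar g \otimes g \otimes \cdots)$, and
$M_0 \subset M_1$ is a diagonal subfactor. The commutator of $x \in M_0$
with the $(i,j)$ matrix unit of $A_{01}$ has 2-norm
$d^{-1/2}\|\alpha_{g_i}^{-1}(x)-\alpha_{g_j}^{-1}(x)\|_2$.

So the core is the factor $M_0^G$, and (\ref{gap}) holds if and only if
the $g_i$ have spectral gap on $L^2(G)$. By \cite{BG} this is the case when
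some of the $g_i$ have algebraic entries and generate a dense subgroup of
$SU(k)$. The remaining $g_i$ may then vary freely.

On the other hand, take $d=k=2$ and $g_2={\rm diag}(1,z)$ with $z$ of
infinite order. The number $|1+z|$ is an invariant of the square. All the
automorphisms $\alpha_{g_2}$ are outer conjugate by \cite{Co}, so
uncountably many squares generate the same subfactor.

\subsection{Lattices in products of trees}

Let $p \ne \ell$ be primes congruent to 1 modulo 4, and let $\Lambda$ be
the quaternion lattice of Mozes \cite{Mo}. It acts simply transitively on
the vertices of the product of the $(p+1)$-regular and $(\ell+1)$-regular
trees, and its nontrivial elements have abelian centralizers. Let $S$ and
$S'$ be its two standard symmetric sets of generators. For $s \in S$ and a
word $w$ of length $n$ in $S'$, pushing $s$ through one letter at a time
gives $sw=w's'$. This defines a permutation $u_n:(s,w) \mapsto (s',w')$.
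The matrix $u_1$ is biunitary. In the tower of the corresponding square,
$A_{n0}$ consists of the matrices indexed by words of length $n$, and
$A_{01}=u_n^*(M_{p+1} \otimes 1)u_n$.

The free group $\Lambda_S$ generated by $S$ acts on triples $(w_1,g,w_2)$,
with $g \in \Lambda_S$, by
$$s \cdot (w_1,g,w_2)=(w_1',s_1gs_2^{-1},w_2'), \qquad sw_i=w_i's_i.$$
Regard $x,x' \in A_{n0}$ as functions on the triples with $g=1$. Comparing
entries gives
$$\hs{u_n(1 \otimes x)u_n^*-1 \otimes x'}^2=\sum_{s \in S}\|s \cdot x-x'\|^2.$$
The map $(w_1,g,w_2) \mapsto w_1gw_2^{-1}$ is equivariant for conjugation
on $\Lambda$. Over nontrivial elements the stabilizers are abelian, so that
part of the representation is weakly contained in the regular one. Over the
identity we have $g=1$, and the action factors through a congruence quotient
modulo $\ell^n$. These quotients have a uniform gap
\cite[Chapter 7]{Lu}. So a function almost invariant under the elements
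$s^{-1}s'$ is close to an invariant one supported over the identity,
uniformly in $n$. This is (\ref{gap}). By symmetry the transposed square
has spectral gap as well.

\subsection{Standard invariants with property (T)}

Let $x \in (M_0)_{\omega}$ with $\|x\|_2=1$, and let $\alpha,\beta$ be
$M_0$-$M_0$ bimodules from the Jones tower. Inserting $x$ between the two
factors gives a bimodular isometry $\hat x$ of $\alpha \otimes \beta$ into
its ultrapower. The maps $S \mapsto \hat x^*S\hat x$ on
${\rm End}(\alpha \otimes \beta)$ form a cp-multiplier $\varphi_x$ in the
sense of \cite{PV}. Put $\Phi=E_{(M_0)_{\omega}}E_{(M_1)_{\omega}}$. By
formula (\ref{exp}) below, $\langle \Phi^nx,x \rangle$ is the mean of
$\varphi_x$ over the irreducible summands of $L^2(M_1)^{\otimes n}$,
weighted by dimension.

If $\langle \Phi x,x \rangle \to 1$, then $\varphi_x \to 1$ pointwise.
Property (T) says that the convergence is then uniform \cite{PV}. Hence
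$\langle \Phi^nx,x \rangle \to 1$ uniformly in $n$, and the distance from
$x$ to $M_0^{\omega} \cap M_1'$ tends to zero. So the smallest angle is
positive, and the square has spectral gap by Theorem 1.

\section{Connections between finite-dimensional inclusions}

\subsection{The horizontal category}

The material in this subsection is standard; see \cite{JS}, \cite{EK},
\cite{AH} and \cite{BiB}. We give formulas because we will need estimates.

A \emph{column} is a connected inclusion $X=(X_0 \subset X_1)$ of
finite-dimensional algebras with its Markov trace. It is a column of
$M_0 \subset M_1$ if $X_j \subset M_j$, the resulting square commutes, and
$M_1=X_1M_0$. The tower of $\cA$ consists of the columns
$A_n=(A_{n0} \subset A_{n1})$. We label its Jones projections so that
$A_{nj}=\{A_{n-1,j},e_n\}''$. Let $\beta>1$ be the norm of the graph of
$A_{00} \subset A_{10}$. We write $\asymp$ for equality up to bounded
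factors, and use the following facts.
\begin{itemize}
\item[(F1)] The blocks of $A_{nj}$ have size $\asymp \beta^n$, and their
minimal projections have trace $\asymp \beta^{-n}$.
\item[(F2)] For even $n$, the projection $f_n=e_2e_4 \cdots e_n$ commutes
with $A_{01}$ and has central support 1 in $A_{nj}$. There are
isomorphisms $A_{ij} \to f_nA_{n+i,j}f_n$, compatible with all inclusions,
which send $a \in A_{0j}$ to $af_n$.
\item[(F3)] For $l,l' \ge m$ there are $A_{lj}$-$A_{l'j}$ bimodular unitaries
$$L^2(A_{lj}) \otimes_{A_{mj}} L^2(A_{l'j}) \to L^2(A_{l+l'-m,j}),$$
and the one for $j=1$ extends the one for $j=0$.
\end{itemize}

Let $\Gamma$ be the graph of a column $X$. We write $v$ for its lower
vertices, $w$ for its upper vertices, and $e=vw$ for its edges. Choose
minimal projections $q_v \in X_0$ and $q_w \in X_1$, with traces $t_v$ and
$t_w$, and put $\gamma_e=(t_v/t_w)^{1/2}$. Choose partial isometries
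$s_e \in X_1$ with $s_e^*s_e=q_w$ and $\sum_{e \ni v}s_es_e^*=q_v$. Having
made these choices in $A_0$, we use $q_vf_n$, $q_wf_n$ and $s_ef_n$ in $A_n$
for even $n$. So all the even columns have the same weighted graph.

A \emph{connection} $K$ from $\Gamma$ to $\Gamma'$ consists of Hilbert
spaces $K_{vv'}$ and $K_{ww'}$, possibly of infinite dimension, and
operators $U_{ee'}:K_{vv'} \to K_{ww'}$ for $e=vw$ and $e'=v'w'$. We
require the matrices
$$[\gamma_eU_{ee'}]:\bigoplus_{e \ni w}K_{vv'} \to \bigoplus_{e' \ni v'}K_{ww'},
\qquad
[\gamma_{e'}U_{ee'}]:\bigoplus_{e' \ni w'}K_{vv'} \to \bigoplus_{e \ni v}K_{ww'}$$
to be unitary, for each $(w,v')$ and each $(v,w')$ respectively. The spaces
$K_{vv'}$ and $K_{ww'}$ are the \emph{blocks} of $K$. A map between
connections is \emph{graded} if it preserves blocks, and is an
\emph{intertwiner} if it also commutes with every $U_{ee'}$. Formulas
written for lower blocks are meant for upper blocks too.

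The conjugate $\bar K$ has $\bar U_{e'e}=\overline{U_{ee'}}$. The product
$KL=K \otimes L$ has blocks $\bigoplus_{v'}K_{vv'} \otimes L_{v'v''}$ and
operators
$$U_{ee''}=\sum_{e'}\gamma_{e'}U_{ee'} \otimes U_{e'e''}.$$
The unit $1$ has one-dimensional diagonal blocks, no others, and
$U_{ef}=\delta_{ef}\gamma_e^{-1}$. Any connection on the same blocks as $1$
is called a \emph{gauge} connection. Gauge connections are invertible, and
multiplying by one amounts to changing the choice of the $s_e$. An
ultraproduct of connections is a connection.

Two columns $X$ and $Y$ of $M_0 \subset M_1$ give a connection $[X,Y]$, with
blocks $q_vL^2(M_0)q_{v'}$ and $q_wL^2(M_1)q_{w'}$ and operators
$$U_{ee'}\xi=s_e^*\xi s_{e'}.$$
The first unitarity condition follows from $M_1=X_1M_0$ and
$E_{M_0}(s_es_f^*)=\delta_{ef}\gamma_e^{-2}q_v$, for $e,f$ ending at the
same vertex. The second is symmetric. If a column $X'$ contains $X$ and
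$Y$, then $L^2(X')$ gives a subconnection of $[X,Y]$. The map
$\xi \otimes \eta \mapsto t_{v'}^{1/2}\xi \otimes \eta$ identifies products
of such connections with relative tensor products over the middle column.

The \emph{horizontal category} $\cD_{\cA}$ consists of the connections
isomorphic to a subconnection of a finite direct sum of the connections
$L^2(A_i) \subset [A_0,A_0]$. By (F3) it is closed under products, and it
is closed under conjugates. By (F2) we get the same category from any even
column. It is the category of $P_0$-$P_0$ bimodules of the transposed
subfactor. A Hilbert direct sum of objects of $\cD_{\cA}$ will be called
\emph{tame}. For example $[A_n,A_n]$ is tame for even $n$.

Two squares $\cA$ and $\cB$ are \emph{Morita equivalent} if there is a
nonzero finite-dimensional connection $K$, from the graph of $A_0$ to the
graph of $B_0$, such that
$$K\cD_{\cB}\bar K \subset \cD_{\cA}, \qquad \bar K\cD_{\cA}K \subset \cD_{\cB}.$$
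In particular the two transposed subfactors then have Morita equivalent
bimodule categories.

\subsection{Almost intertwiners}

For a graded Hilbert-Schmidt map $T$ between connections, define the
\emph{defect}
$$\partial(T)=\Big(\sum_{e,e'}\hs{U_{ee'}T-TU_{ee'}}^2\Big)^{1/2}.$$
Clearly $\partial(ST) \le \|S\|\partial(T)+\partial(S)\|T\|$. Let $\Pi$ be
the orthogonal projection onto the Hilbert-Schmidt intertwiners. The
letters $C$ and $c$ denote positive constants which may change from line to
line. Unless stated otherwise, they depend only on the squares or graphs
under consideration.

\begin{lem}
We have $\partial(T^*) \le C\partial(T)$ and $\|\Pi T\| \le \|T\|$.
There are linear bijections between the graded Hilbert-Schmidt maps
$$KL \to W, \qquad K \to W\bar L, \qquad L \to \bar KW,$$
which preserve matrix coefficients up to positive scalars depending only on
the vertices. They change Hilbert-Schmidt norms and defects by bounded
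factors.
\end{lem}
\begin{proof}
If ${\bf U}$ is the first unitary matrix in the definition of a connection,
then ${\bf U}T^*-T^*{\bf U}={\bf U}({\bf U}T-T{\bf U})^*{\bf U}$. This
gives the first inequality. It also shows that the intertwiners are those of
the $C^*$-algebra generated by the $U_{ee'}$ and the block projections. So
$\Pi T$ is the element of least Hilbert-Schmidt norm in the closed convex
hull of the conjugates of $T$ by unitaries of this algebra. This gives the
second inequality.

For $T:KL \to W$ put $T_\eta=T(\,\cdot \otimes \eta)$ and
$$T^\flat\xi=\sum_\eta (t_{v''}/t_{v'})^{1/2}\,T_\eta\xi \otimes \bar\eta,$$
where $\eta$ runs over orthonormal bases of the blocks $L_{v'v''}$. The
defect of $T$ is made up of the operators
$$\Delta_{ee''}(\eta)=U_{ee''}T_\eta-\sum_{e'}\gamma_{e'}T_{U_{e'e''}\eta}U_{ee'}.$$
The second unitarity condition for $L$ gives
$\sum_{e''}\gamma_{e''}^2U_{f'e''}U_{e'e''}^*=\delta_{e'f'}$. So for
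$\theta \in L_{w'w''}$, the coefficient of $\bar\theta$ in
$U_{ee'}T^\flat-T^\flat U_{ee'}$ is
$$(t_{w''}/t_{v'})^{1/2}\sum_{e''}\gamma_{e''}^2\Delta_{ee''}(U_{e'e''}^*\theta).$$
Hence $\partial(T^\flat) \le C\partial(T)$. The reverse inequality follows
from $((T^\flat)^*)^\flat=T^*$. The other bijection is obtained in the same
way.
\end{proof}

We refer to these Frobenius bijections as \emph{turning} a map. Put
$N_n=A_{n1}' \cap M_0$.

\begin{lem}
The square $\cA$ has spectral gap if and only if there is a constant $C$
such that
\begin{equation}\label{gap2}
\hs{T-\Pi T} \le C\partial(T)
\end{equation}
for all graded Hilbert-Schmidt maps between tame connections. In that case
(\ref{gap}) holds for $A_{n1}$ and $N_n$, for all even $n$, with a constant
independent of $n$.
\end{lem}
\begin{proof}
The graded maps $\xi:1 \to [A_n,A_n]$ correspond to the pairs
$x \in L^2(A_{n0}' \cap M_0)$, $y \in L^2(A_{n1}' \cap M_1)$, by
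$\xi_v=t_v^{-1/2}q_vx$ and $\xi_w=t_w^{-1/2}q_wy$. The defect of $\xi$ is
made up of the vectors $t_v^{-1/2}s_e^*(x-y)s_f$, for $e,f \ni v$. By (F1)
the minimal central projections of $A_{nj}$ have trace bounded below. So,
uniformly in $n$,
\begin{equation}\label{pairs}
\hs{\xi} \asymp \|x\|_2+\|y\|_2, \qquad \partial(\xi) \asymp \|x-y\|_2.
\end{equation}
The intertwiners correspond to $x=y \in L^2(N_n)$.

If $x,y$ are as above and $a \in A_{n1}$, then
$\|[a,x]\|_2 \le 2\|a\|\|x-y\|_2$. Conversely, any $x \in M_0$ is within
$\max_a\|[a,x]\|_2$ of its expectations onto $A_{n0}' \cap M_0$ and
$A_{n1}' \cap M_1$. So (\ref{gap}) for the column $A_n$ is equivalent to
(\ref{gap2}) for maps $1 \to [A_n,A_n]$, with comparable constants. Every
irreducible object of $\cD_{\cA}$ occurs in $[A_n,A_n]$. By taking direct
sums and turning, the last condition is therefore equivalent to
(\ref{gap2}) in general.
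\end{proof}

\begin{lem}
Suppose $\cA$ has spectral gap. Then $\cD_{\cA}$ has finitely many
isomorphism classes of each dimension. Every finite-dimensional
subconnection of an ultrapower of a tame connection belongs to $\cD_{\cA}$.
\end{lem}
\begin{proof}
The connections on given finite-dimensional blocks form a compact set. If
two members of $\cD_{\cA}$ are close in this set, then the identity map
between them has small defect. By (\ref{gap2}) it is close to an invertible
intertwiner. This proves the first statement.

Let $F$ be a subconnection as in the second statement. There are graded
isometries $T_n$ from $F$ into a tame connection with $\partial(T_n) \to 0$.
Then $\hs{T_nT_n^*-\Pi(T_nT_n^*)} \to 0$. The spectral projection of
$\Pi(T_nT_n^*)$ for $[1/2,\infty)$ is an intertwiner, and its distance from
$T_nT_n^*$ also tends to zero. Its range gives an object $F_n$ of
$\cD_{\cA}$ on the blocks of $F$, and $F_n \to F$. Infinitely many $F_n$
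are isomorphic, and isomorphism classes are compact. So $F \in \cD_{\cA}$.
\end{proof}

\begin{lem}
Let $W$ be a finite-dimensional connection from a graph to itself, and
suppose that (\ref{gap2}) holds for maps $W \to W$ with constant $C_0$. Let
$\xi:1 \to W$ be graded, with $\hs{\xi}=1$ and $\partial(\xi)=\epsilon$
small enough. Then there are a gauge connection $\chi$ and an injective
intertwiner $\xi':\chi \to W$ with $\hs{\xi'-\xi} \le C\epsilon$. The
constants depend only on $C_0$ and the graph.
\end{lem}
\begin{proof}
The map $\xi^*\xi:1 \to 1$ has defect at most $C\epsilon$. The graph is
connected, so the components of $\xi$ all have the same norm up to
$C\epsilon$. Thus a fixed multiple of $\xi\xi^*$ is within $C\epsilon$ of
a projection which has rank one in each diagonal block and is zero in the
others. By (\ref{gap2}) and spectral calculus, this projection is within
$C\epsilon$ of a projection which is an intertwiner and has the same ranks.
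Let $\chi$ be the range of the latter. Projecting the components of $\xi$
into it and normalizing them gives $\xi'$.
\end{proof}

\subsection{The central sequence algebra}

Let $\lambda=[M_1:M_0]$, and let $\{m_i\} \subset A_{01}$ be an orthonormal
basis over $A_{00}$. It is also a basis of $A_{n1}$ over $A_{n0}$ and of
$M_1$ over $M_0$. For $x \in (M_0)_{\omega}$ we have
\begin{equation}\label{exp}
E_{(M_1)_{\omega}}(x)=\lambda^{-1}\sum_i m_ixm_i^*
\end{equation}
(compare \cite[Remark 3.3]{BN}). Indeed the right side commutes with $M_1$.
The subfactor is extremal \cite[Theorem 1]{Bu}, so
$E_{M_0' \cap M_1}(\sum m_i^*m_i)=\lambda$. For $y \in (M_1)_{\omega}$ we
have $E_{M_1}(xy) \in M_0' \cap M_1$, and hence
$\tr(\sum m_ixm_i^*y)=\tr(xy\sum m_i^*m_i)=\lambda\,\tr(xy)$.

\begin{thm}
Let $\cA$ generate $M_0 \subset M_1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cA$ has spectral gap.
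\item[(ii)] The smallest angle between $(M_0)_{\omega}$ and
$(M_1)_{\omega}$ is positive. That is, for some $C$ and all
$x \in (M_0)_{\omega}$,
$$\dist(x,M_0^{\omega} \cap M_1') \le C\,\dist(x,(M_1)_{\omega}).$$
\end{itemize}
If they hold, then $M_0^{\omega} \cap M_1'=\bigcap_n (A_{n1}' \cap M_0)^{\omega}$.
\end{thm}
\begin{proof}
Assume (i), and let $x \in (M_0)_{\omega}$. Applying Lemma 2 to a
representing sequence gives
$\dist(x,N_n^{\omega}) \le C\,\dist(x,(M_1)_{\omega})$ for each even $n$.
The algebras $N_n^{\omega}$ decrease, so the same bound holds for the
distance to their intersection. This intersection lies in
$M_0^{\omega} \cap M_1'$. Both (ii) and the last statement follow.

Assume (ii). Let $Z=L^2(A_i)$, and let $\xi:1 \to Z$ be graded. By (F2),
$Z$ is isomorphic to $L^2(A_{n+i}) \subset [A_n,A_n]$ for every even $n$. As
in Lemma 2, $\xi$ therefore gives elements $x_n \in A_{n0}' \cap A_{n+i,0}$
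and $y_n \in A_{n1}' \cap A_{n+i,1}$. They are bounded in norm by
\cite[Lemma 2]{Bu}. Letting $n$ run over the even integers, they define
$x \in (M_0)_{\omega}$ and $y \in (M_1)_{\omega}$, with
$\|x-y\|_2 \le C\partial(\xi)$ by (\ref{pairs}). Let $z$ be the expectation
of $x$ onto $M_0^{\omega} \cap M_1'$. Then $\|x-z\|_2 \le C\partial(\xi)$,
with $C$ independent of $i$.

The ultraproduct of the algebras $A_{n0}' \cap A_{n+i,0}$ is
finite-dimensional. By (\ref{exp}) it is invariant under
$\Phi=E_{(M_0)_{\omega}}E_{(M_1)_{\omega}}$. It therefore contains
$z=\lim_r \Phi^r(x)$, say $z=(z_n)$. The pairs
$(z_n,\lambda^{-1}\sum m_iz_nm_i^*)$ give graded maps $1 \to Z$ whose
defects tend to zero. Their limit is an intertwiner within $C\partial(\xi)$
of $\xi$. So (\ref{gap2}) holds for maps $1 \to Z$, uniformly in $Z$, and
(i) follows as in Lemma 2.
\end{proof}

\section{Commuting-square subfactors and their isomorphisms}

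\subsection{Comparing two towers}

In this subsection two squares $\cA$ and $\cB$ generate the same subfactor
$M_0 \subset M_1$. We now let $\beta$ be the constant of (F1) for $\cB$, and
put
$$\epsilon_l=\max\{\|a-E_{B_{l1}}(a)\|_2 : a \in A_{01},\ \|a\| \le 1\}.$$
These numbers decrease to zero. For a large even $m$ and $l \ge m$, write
$$\cE=[A_0,B_m], \qquad \cF=[A_0,A_0], \qquad D_l=\beta^{2l-m}.$$
Let $\tilde p_l$ be the graded operator $\xi \mapsto q_vE_{B_{lj}}(\xi)$ on
$\cE$. The constants below do not depend on $m$, $l$, $l'$ or $i$.

\begin{lem}
There are graded projections $p_l$ on $\cE$, of rank $\asymp D_l$ in every
block, with $\hs{p_l-\tilde p_l} \le C\epsilon_lD_l^{1/2}$ and the following
property. Let $l \ge l' \ge m$, let $Z=L^2(B_{m+i}) \subset [B_m,B_m]$, and
put $p=p_l \otimes 1_Z \otimes \bar p_{l'}$. Then there is a graded
contraction $V=Vp:\cE Z\bar\cE \to \cF$ such that
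$$\partial(V)+\hs{V^*V-p} \le C\epsilon_{l'}\beta^i(D_lD_{l'})^{1/2}.$$
\end{lem}
\begin{proof}
Let $q_{v'}$ be a minimal projection of $B_{mj}$, and let $\xi$ run over an
orthonormal basis of $B_{lj}q_{v'}$. Then $z=\sum\xi\xi^*$ is central in
$B_{lj}$. Its value on a block is the rank of $q_{v'}$ in that block,
divided by the trace of a minimal projection. By (F1), $\|z\| \le CD_l$ and
$\tr(z) \asymp D_l$. Hence
\begin{equation}\label{flat}
\sum_\xi\|a\xi\|_2^2 \le CD_l\|a\|_2^2 \qquad (a \in M_1).
\end{equation}
For an orthonormal basis of $B_{nj}$ the same argument gives the bound
$C\beta^{2n}\|a\|_2^2$, with $a$ on either side.

The projection of $L^2(M_j)q_{v'}$ onto $B_{lj}q_{v'}$ commutes with
$E_{B_{lj}}(q_v)$. By (\ref{flat}) its commutator with $q_v$ has
Hilbert-Schmidt norm at most $C\epsilon_lD_l^{1/2}$. So the same bound
holds for $\tilde p_l-\tilde p_l^2$, and we take for $p_l$ the spectral
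projection of $\tilde p_l$ for $[1/2,1]$. The trace of $\tilde p_l$ on a
block is $\tr(q_vz)$. Since $M_j$ is a factor,
$E_{B_{mj}' \cap M_j}(q_v) \to \tr(q_v)$, so $\tr(q_vz) \asymp D_l$ for
large $m$. The trace of $p_l$ differs from this by at most
$C\epsilon_lD_l$, which gives the statement on ranks.

Put $n=l+l'+i-m$, so that $\beta^n=\beta^i(D_lD_{l'})^{1/2}$. Applying (F3)
twice gives a unitary
$$L^2(B_{lj}) \otimes L^2(B_{m+i,j}) \otimes L^2(B_{l'j}) \to L^2(B_{nj}),$$
with tensor products over $B_{mj}$. Extend it by zero to a partial isometry
$$\hat V:L^2(M_j) \otimes L^2(B_{m+i,j}) \otimes L^2(M_j) \to L^2(M_j).$$
It is $B_{l'j}$-bimodular. The map for $j=1$ extends the one for $j=0$,
because the expectations onto $B_{l1}$ and $B_{l'1}$ restrict to those onto
$B_{l0}$ and $B_{l'0}$.

Let $V$ be obtained by compressing $\hat V$ with the projections $q_v,q_w$
of $A_0$ on both sides, and multiplying by $p$. On both $\cE Z\bar\cE$ and
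$\cF$, the operators $U_{ef}$ are $\xi \mapsto s_e^*\xi s_f$. The map
$\hat V$ commutes exactly with these operators, and with the compressions,
once $s_e$, $q_v$ and $q_w$ are replaced by their expectations onto
$B_{l'1}$. By (\ref{flat}) on the domain of $\hat V$, and its analogue on
the range, each replacement costs at most $C\epsilon_{l'}\beta^n$ in
Hilbert-Schmidt norm. Replacing $\tilde p_l$ and $\tilde p_{l'}$ by $p_l$
and $p_{l'}$ costs no more. This gives both estimates.
\end{proof}

The range of $p_l$ is an approximate connection of dimension about $D_l$,
with error $\epsilon_l$. The next lemma combines the accuracy of large $l$
with the fixed dimension of $l=m$.

\begin{lem}
Suppose $\cA$ has spectral gap. For every large even $m$ there is a
finite-dimensional connection $K_m$ with
$K_m\cD_{\cB}\bar K_m \subset \cD_{\cA}$, and a graded map
$R_m=R_mp_m:[A_0,B_m] \to K_m$, such that $\|R_m\| \le C$ and
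$$\partial(R_m)+\hs{R_m^*R_m-\Theta_m} \le C\epsilon_mD_m^{1/2}$$
for some operator $\Theta_m$ with $cp_m \le \Theta_m \le Cp_m$.
\end{lem}
\begin{proof}
Fix $m$ and put $\eta=\epsilon_mD_m^{1/2}$. For $l \ge m$, let
$V_l,J_l:\cE\bar\cE \to \cF$ be the maps of Lemma 5 with $i=0$, taking
$l'=m$ and $l'=l$ respectively.

Turn $D_l^{-1/2}V_l$ into a map $S_l:\bar\cE \to \bar\cE\cF$. Then
$S_l=S_l\bar p_m$ and $\partial(S_l) \le C\eta$. The operator $S_l^*S_l$ is
$D_l^{-1}$ times a weighted partial trace of $V_l^*V_l$ over the range of
$p_l$. This partial trace increases Hilbert-Schmidt norms by a factor of at
most $CD_l^{1/2}$. Therefore
$$\|S_l\| \le C, \qquad \hs{S_l^*S_l-\Theta^{(l)}} \le C\eta,$$
where $\Theta^{(l)}$ is a scalar in $[c,C]$ on each block of $\bar p_m$.

Now turn $S_lS_l^*:\bar\cE\cF \to \bar\cE\cF$ into a map
$G_l:\cE\bar\cE \to \cF\bar\cF$. We have $\partial(G_l) \le C\eta$. Up to
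scalars depending on the vertices,
$$G_l(\xi \otimes \bar\xi')=D_l^{-1}\sum_\zeta
V_l(\xi \otimes \bar\zeta) \otimes \overline{V_l(\xi' \otimes \bar\zeta)},$$
where $\zeta$ runs over a graded orthonormal basis of the range of $p_m$.
So $G_l$ is supported on $p_l \otimes \bar p_l$, and
$$\|G_l\| \le CD_m^{1/2}/D_l.$$

The map $G_lJ_l^*:\cF \to \cF\bar\cF$ acts between tame connections. Since
$\partial(J_l) \le C\epsilon_lD_l$, its defect is at most $C\eta$. Put
$$H_l=\Pi(G_lJ_l^*)J_l.$$
By (\ref{gap2}) and Lemma 5,
$$\hs{H_l-G_l} \le C\partial(G_lJ_l^*)
+\|G_l\|\,\hs{J_l^*J_l-p_l \otimes \bar p_l} \le C\eta.$$
By Lemma 1, $\Pi(G_lJ_l^*)$ is an intertwiner of norm at most $\|G_l\|$.
Hence
\begin{equation}\label{H}
\|H_l\| \le CD_m^{1/2}/D_l, \qquad
\partial(H_l) \le \|G_l\|\,\partial(J_l) \le C\epsilon_lD_m^{1/2}.
\end{equation}
In particular $\partial(H_l) \to 0$ as $l \to \infty$.

Turn $H_l$ back into an operator on $\bar\cE\cF$, and let $h_l$ be its
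self-adjoint part. On the ultrapower $(\bar\cE\cF)^{\omega}$, the sequence
$(h_l)$ defines a self-adjoint intertwiner $h$. The sequence $(S_l)$ defines
a finite rank map $S:\bar\cE \to (\bar\cE\cF)^{\omega}$. With
$\Theta=\lim_\omega\Theta^{(l)}$ we have
$$\partial(S)+\hs{S^*S-\Theta}+\hs{h-SS^*} \le C\eta.$$
So $h$ is compact. Fix $c_0>0$, independent of $m$, with
$\Theta \ge c_0\bar p_m$. The spectral projection $\pi$ of $|h|$ for
$[c_0/2,\infty)$ is an intertwiner of finite rank. Also
$$c_0\hs{(1-\pi)S} \le \hs{(1-\pi)S\Theta}
\le \hs{(1-\pi)hS}+C\eta \le \tfrac{c_0}{2}\hs{(1-\pi)S}+C\eta,$$
so $\hs{(1-\pi)S} \le C\eta$. Let $\bar K_m$ be the range of $\pi$, and let
$R_m$ and $\Theta_m$ be the conjugates of $\pi S$ and $\Theta$. The
estimates in the statement follow.

It remains to prove that $K_mZ\bar K_m \in \cD_{\cA}$ for
$Z=L^2(B_{m+i})$. In this part, constants $C'$ may depend on everything
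except $l$. The map $H_l$ is supported on $p_l \otimes \bar p_l$. So the
first bound in (\ref{H}) shows that the partial trace of $H_l^*H_l$ over
either of its two factors has norm at most $C'/D_l$. In terms of $h_l$ this
says that
$${\rm Tr}_{\cF}(h_l^2) \le C'\bar p_l/D_l.$$
A vector $k \in \bar K_m$ is in the range of $h$, so it is represented by
vectors $k_l=h_lk_l'$ with $k_l'$ bounded. Hence
${\rm Tr}_{\cF}(|k_l\rangle\langle k_l|) \le C'\bar p_l/D_l$.

Take $k,\tilde k \in \bar K_m$ and $z \in Z$, and consider the vectors
$$\xi_l=\bar k_l \otimes z \otimes \tilde k_l \in \bar\cF(\cE Z\bar\cE)\cF.$$
They are fixed by $1 \otimes p \otimes 1$, where
$p=p_l \otimes 1_Z \otimes \bar p_l$. For any operator $O$ on the middle
factor, the bound just proved gives
$$\|(1 \otimes O \otimes 1)\xi_l\| \le C'\hs{O}/D_l.$$
Let $V$ be the map of Lemma 5 for $Z$ and $l'=l$. Apply this bound to
$V^*V-p$ and to the operators $U_{ef}V-VU_{ef}$. Each has Hilbert-Schmidt
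norm at most $C'\epsilon_lD_l$. So the maps $1 \otimes V \otimes 1$ define
an isometric intertwiner from $K_mZ\bar K_m$ into
$(\bar\cF\cF\cF)^{\omega}$. Lemma 3 gives $K_mZ\bar K_m \in \cD_{\cA}$.
\end{proof}

\begin{lem}
Suppose $\cA$ has spectral gap. There are finite-dimensional connections
$K_m'$ with $K_m'\cD_{\cB}\bar K_m' \subset \cD_{\cA}$, and uniformly
bounded graded maps $R_m':[A_0,B_0] \to K_m'$, such that for every $\xi$
$$\|(U_{ee'}R_m'-R_m'U_{ee'})\xi\| \to 0, \qquad
\liminf_m\|R_m'\xi\| \ge c\|\xi\|.$$
\end{lem}
\begin{proof}
Let $Y_m=L^2(B_m) \subset [B_m,B_0]$. By our choice of minimal projections
it is a subconnection of $L^2(B_m) \subset [B_0,B_0]$, so it lies in
$\cD_{\cB}$. Multiplication identifies $[A_0,B_m]Y_m$ with $[A_0,B_0]$. Put
$K_m'=K_mY_m$ and $R_m'=R_m \otimes 1$.

It is enough to consider bounded vectors $x \in q_vM_jq_{v'}$. Under the
identification, $x$ is the sum of the vectors $t^{1/2}xb^* \otimes b$. Here
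$b$ runs over orthonormal bases of the blocks of $Y_m$ ending at $v'$, and
$t \asymp D_m^{-1}$ is the trace of the corresponding minimal projection of
$B_{mj}$. So for any operator $O$ on $[A_0,B_m]$,
$$\|(O \otimes 1)x\| \le C\|x\|_\infty\hs{O}/D_m^{1/2}.$$
Apply this to $U_{ee'}R_m-R_mU_{ee'}$, to $R_m^*R_m-\Theta_m$ and to
$p_m-\tilde p_m$. Each time the right side is at most
$C\|x\|_\infty\epsilon_m$. Since
$(\tilde p_m \otimes 1)x=q_vE_{B_{mj}}(x) \to x$, both statements follow.
\end{proof}

\subsection{Morita equivalent squares}

We first prove the converse implication, which does not need spectral gap.
It is an intertwining argument of a familiar kind.

\begin{lem}
Let $\cA$ and $\cB$ be Morita equivalent squares whose cores are factors.
Then they generate isomorphic subfactors.
\end{lem}
\begin{proof}
An initial column and a sequence $Z_1,Z_2,\dots$ of nonzero composable
finite-dimensional connections determine a tower of symmetric commuting
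squares, by the path algebra construction \cite{EK}. Changing the block
sizes of the initial column amplifies the limit inclusion. Let $d(Z)$ be
the Perron-Frobenius eigenvalue of the matrix of block dimensions of $Z$.
If each $Z_i$ goes from a fixed graph to itself, then subconnections
$Z_i' \subset Z_i$ give commuting projections in the lower row. Their
product has trace $\prod d(Z_i')/d(Z_i)$. When this number is positive, the
limit for $(Z_i')$ is the reduction of the limit for $(Z_i)$ by that
product.

The tower of $\cA$ comes from the constant sequence $\cH=L^2(A_1)$, and its
core is generated by the algebras ${\rm End}(\cH^r)$. Let $Z \in \cD_{\cA}$
with $d(Z)/d(\cH^r)$ close to 1. Both $Z$ and $\cH^r$ embed in a higher
power of $\cH$, and so give projections in the core whose traces have ratio
close to 1. Since the core is a factor, these projections have equivalent
subprojections of nearly full trace. Approximating the partial isometry, we
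see that for large $n$ the connections $Z\cH^n$ and $\cH^{r+n}$ have a
common subconnection carrying nearly all of $d$. The same holds for $\cB$.

Let $K$ implement the Morita equivalence, and put $Z_1=K$. Given $Z_i$ with
$i$ odd, we have $Z_i\bar K \in \cD_{\cA}$. Choose $r$ large and then $s$
so that $s\,d(Z_i\bar K)/d(\cH^r)$ is close to 1. Put
$Z_{i+1}=\bar K^{\oplus s}\cH^n$ with $n$ large. We can arrange that
$Z_iZ_{i+1}$ and $\cH^{r+n}$ have a common subconnection carrying all but a
fraction $2^{-i-2}$ of $d$ in each. For even $i$ do the same with $K$ and
$\cB$.

Consider the limit inclusion for $(Z_i)$. Grouping the terms as
$Z_1Z_2,Z_3Z_4,\dots$ shows that a corner of it, of trace above $1/2$, is an
amplification of the subfactor of $\cA$. Grouping them as
$Z_2Z_3,Z_4Z_5,\dots$ shows the same for $\cB$. The two corners are factors
and their central supports are not orthogonal. So the two subfactors are
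stably isomorphic. Finally the Jones projections $e_n$ and $e_{n+1}$ give
noncommuting elements of $M_0^{\omega} \cap M_1'$. By \cite{BiC} the
subfactor then splits off the hyperfinite $II_1$ factor, and so is
isomorphic to all of its amplifications.
\end{proof}

\begin{thm}
Let $\cA$ and $\cB$ be commuting squares, and suppose that $\cA$ has
spectral gap. If they generate isomorphic subfactors, then $\cB$ has
spectral gap and the two squares are Morita equivalent. If the cores of
$\cA$ and $\cB$ are factors, then the subfactors are isomorphic if and only
if the squares are Morita equivalent.
\end{thm}
\begin{proof}
By Lemma 8 we need only prove the first statement. Identify the two
subfactors. Condition (ii) of Theorem 1 does not mention the square, so
$\cB$ has spectral gap.

Let $K=K_m$ be given by Lemma 6, with $m$ large. The connection $[A_0,B_m]$
is contained in $[A_0,B_0]$, so $R_m^*$ is a map $K \to [A_0,B_0]$. By
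Lemma 6, $\hs{R_m} \ge cD_m^{1/2}$, and hence
$\partial(R_m^*) \le C\epsilon_m\hs{R_m}$.

Apply Lemma 7 with the two squares exchanged, and take conjugates. We get
finite-dimensional connections $L_n$ with
$\bar L_n\cD_{\cA}L_n \subset \cD_{\cB}$, and maps $[A_0,B_0] \to L_n$ which
are asymptotically intertwining and bounded below. Compose one of these
with $R_m^*$, for $n$ large, and write $L=L_n$. The result is a nonzero
graded map $T:K \to L$ with
$$\partial(T) \le C\epsilon_m\hs{T}.$$

Turning $T^*$ gives a map $1 \to W=K\bar L$ with the same relative defect,
up to a constant. Now
$$W\bar W=K(\bar LL)\bar K \in \cD_{\cA}.$$
So by turning, (\ref{gap2}) holds for maps $W \to W$, with a constant
independent of $m$ and $n$. If $m$ was chosen large enough, Lemma 4 gives a
gauge connection $\chi \subset K\bar L$.

For $Z \in \cD_{\cA}$ we have
$\chi Z\bar\chi \subset K(\bar LZL)\bar K \in \cD_{\cA}$. Conjugation by
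$\chi$ preserves dimensions and is injective on isomorphism classes. By the
finiteness in Lemma 3 it maps $\cD_{\cA}$ onto itself, so
$\bar\chi\cD_{\cA}\chi=\cD_{\cA}$.

Since $\chi \subset K\bar L$, the connections $K$ and $\chi L$ have a common
nonzero subconnection $K'$. From $K' \subset K$ we get
$K'\cD_{\cB}\bar K' \subset \cD_{\cA}$. From $K' \subset \chi L$ we get
$\bar K'\cD_{\cA}K' \subset \cD_{\cB}$. So $K'$ is a Morita equivalence.
\end{proof}

\begin{cor}
Suppose that the smallest angle between $(M_0)_{\omega}$ and
$(M_1)_{\omega}$ is positive. Then up to isomorphism, at most countably many
commuting squares generate $M_0 \subset M_1$. In particular a continuum of
nonisomorphic squares with spectral gap generates a continuum of
nonisomorphic subfactors.
\end{cor}
\begin{proof}
Fix one square $\cA$ generating the subfactor. Consider the connections $K$,
with a given target graph and given finite-dimensional blocks, such that
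$K\bar K \in \cD_{\cA}$. Let $K$ and $K'$ be two of them. Maps
$\bar KK' \to \bar KK'$ turn into maps $K\bar K \to K'\bar K'$, so they
satisfy (\ref{gap2}). If $K'$ is close to $K$, then the identity turns into
a map $1 \to \bar KK'$ of small defect. By Lemma 4 there is an intertwiner
$K\chi \to K'$ close to the identity, for some gauge connection $\chi$, and
it is invertible. By separability, these connections fall into countably
many classes up to isomorphism and gauge. The same remains true when the
graph and the blocks vary.

Let $\cB$ be another square generating the subfactor, and put
$H=L^2(B_1) \subset [B_0,B_1]$. Then $H\bar H \in \cD_{\cB}$. If $K$ is the
Morita equivalence of Theorem 2, both $K$ and $KH$ are connections of the
kind just counted. Also $H \subset \bar K(KH)$. A finite-dimensional
connection has finitely many subconnections up to isomorphism, so there are
countably many possibilities for $H$ up to isomorphism and gauge. Together
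with the block sizes of $B_{00}$, this class determines $\cB$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} M. Ab\'ert and G. Elek, \emph{Dynamical properties of profinite
actions}, Ergodic Theory Dynam. Systems 32 (2012), 1805--1835.

\bibitem{AH} M. Asaeda and U. Haagerup, \emph{Exotic subfactors of finite
depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm.
Math. Phys. 202 (1999), 1--63.

\bibitem{BiC} D. Bisch, \emph{On the existence of central sequences in
subfactors}, Trans. Amer. Math. Soc. 321 (1990), 117--128.

\bibitem{BiB} D. Bisch, \emph{Bimodules, higher relative commutants and the
fusion algebra associated to a subfactor}, Fields Inst. Commun. 13 (1997),
13--63.

\bibitem{BN} D. Bisch and R. Nicoara, \emph{Nonisomorphic hyperfinite
subfactors with the same Jones index and $A_\infty$ principal graphs},
arXiv:2612.45099.

\bibitem{BNP} D. Bisch, R. Nicoara and S. Popa, \emph{Continuous families of
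hyperfinite subfactors with the same standard invariant}, Internat. J. Math.
18 (2007), 255--267.

\bibitem{BG} J. Bourgain and A. Gamburd, \emph{A spectral gap theorem in
$SU(d)$}, J. Eur. Math. Soc. 14 (2012), 1455--1511.

\bibitem{Bu} R. D. Burstein, \emph{Commuting-square subfactors and central
sequences}, arXiv:0808.2487.

\bibitem{Co} A. Connes, \emph{Outer conjugacy classes of automorphisms of
factors}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975), 383--419.

\bibitem{EK} D. Evans and Y. Kawahigashi, \emph{Quantum symmetries on
operator algebras}, Oxford University Press, 1998.

\bibitem{GHJ} F. Goodman, P. de la Harpe and V. Jones, \emph{Coxeter graphs
and towers of algebras}, Springer, 1989.

\bibitem{Io} A. Ioana, \emph{Orbit equivalence and Borel reducibility
rigidity for profinite actions with spectral gap}, J. Eur. Math. Soc. 18
(2016), 2733--2784.

\bibitem{JS} V. Jones and V. S. Sunder, \emph{Introduction to subfactors},
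Cambridge University Press, 1997.

\bibitem{Ka} Y. Kawahigashi, \emph{A characterization of a finite-dimensional
commuting square producing a subfactor of finite depth}, arXiv:2111.14332.

\bibitem{Lu} A. Lubotzky, \emph{Discrete groups, expanding graphs and
invariant measures}, Birkh\"auser, 1994.

\bibitem{Mo} S. Mozes, \emph{Actions of Cartan subgroups}, Israel J. Math. 90
(1995), 253--294.

\bibitem{Po} S. Popa, \emph{Classification of amenable subfactors of type
II}, Acta Math. 172 (1994), 163--255.

\bibitem{PV} S. Popa and S. Vaes, \emph{Representation theory for subfactors,
$\lambda$-lattices and $C^*$-tensor categories}, Comm. Math. Phys. 340
(2015), 1239--1280.

\bibitem{Sa} N. Sato, \emph{Two subfactors arising from a non-degenerate
commuting square}, I, Pacific J. Math. 180 (1997), 369--376; II, Internat.
J. Math. 8 (1997), 407--420.

\end{thebibliography}

\end{document}
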